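\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\flex}{flex}
\DeclareMathOperator{\SYT}{SYT}

\title{A bijective proof of the Kra\'skiewicz--Weyman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The frequency of a necklace is the number of rotations which fix it. For any $n$ and $r$, we construct a content-preserving bijection between the $n$-bead necklaces whose frequency divides $r$ and the words of length $n$ whose major index is congruent to $r$ modulo $n$. This solves a problem of Ahlbach and Swanson, and it gives a bijective proof of the Kra\'skiewicz--Weyman theorem.
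\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $w=w_1\cdots w_n$ be a word in the positive integers. The {\em content} of $w$ is the sequence $\al=(\al_1,\al_2,\dots)$, where $\al_a$ counts the occurrences of the letter $a$. We write $W_\al$ for the set of words of content $\al$. A {\em descent} of $w$ is an index $i$ with $w_i>w_{i+1}$. The {\em major index} $\maj(w)$ is the sum of the descents, and $\inv(w)$ is the number of pairs $i<j$ with $w_i>w_j$. A descent of a standard Young tableau is an entry $i$ such that $i+1$ lies in a lower row. For a partition $\lambda$ of $n$, let $\SYT_r(\lambda)$ be the set of standard tableaux of shape $\lambda$ whose descents sum to $r$ modulo $n$.

The group $\bZ_n$ acts on $W_\al$ by rotation, and its orbits are called {\em necklaces}. The {\em frequency} of a necklace is the order of the stabilizer of any of its words. A necklace of frequency 1 is {\em aperiodic}. Let $\cN_r(\al)$ be the set of necklaces of content $\al$ whose frequency divides $r$. Thus $\cN_0(\al)$ contains all the necklaces, and $\cN_1(\al)$ contains the aperiodic ones.

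Kra\'skiewicz and Weyman \cite{KW} proved that $|\SYT_r(\lambda)|$ is the multiplicity of $e^{2\pi i r/n}$ as an eigenvalue of an $n$-cycle in the irreducible representation of $S_n$ indexed by $\lambda$. The corresponding eigenspace of rotation on a tensor power $V^{\otimes n}$ has one basis vector for each necklace whose frequency divides $r$. By Schur--Weyl duality, their theorem is therefore the Schur function expansion:
\begin{equation}\label{KWidentity}
\sum_\al |\cN_r(\al)|\,x^\al=\sum_{\lambda\vdash n}|\SYT_r(\lambda)|\,s_\lambda(x).
\end{equation}
For $r=1$, the left side is the character of the degree $n$ part of the free Lie algebra \cite{K}.

Ahlbach and Swanson \cite{AS2} found a proof of \eqref{KWidentity} in which every step but one is a bijection. The remaining step is the fact that $|\cN_r(\al)|$ counts the words in $W_\al$ with major index $r$ modulo $n$. They deduce this from the cyclic sieving phenomenon of Reiner--Stanton--White \cite{RSW}, and they pose the problem of finding an explicit bijection. The case of two letters already refines Stanley's problem of matching binary necklaces of odd length $n$ with zero-sum subsets of $\bZ_n$ \cite[Exercise 1.105]{S1}. Chan \cite{C} solved that problem using finite fields, without the requirement that content be preserved. To our knowledge, the problem of Ahlbach and Swanson has remained open. We solve it for all $\al$ and $r$:

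\begin{thm}
For every content $\al$ of size $n$ and every integer $r$, the construction below is a bijection:
\[ \cN_r(\al)\simeq\{w\in W_\al\mid \maj(w)\equiv r \bmod n\}. \]
The bijection and its inverse can be computed in time polynomial in $n$.
\end{thm}

The construction is built from rotations and rearrangements of parts of a word. It does not count or list either set, and it does not use the involution principle.

Here is the plan of the proof. The organizing idea is taken from Dhand's work on symmetric chains in necklace posets \cite{D}. He maps each necklace to a coarser one, and observes that the fiber is again a set of necklaces, for the stabilizer of the coarser necklace. This permits an induction. In Section 2 we show that bijections of the kind we need can be assembled along such fibers.

In Section 3 we treat binary necklaces. If $n$ is a power of a prime $p$, we write the necklace as an array with $p$ rows, and we replace the position of each column by its displacement from the next one. This forces the size of some row to be prime to $p$, so rotating that row controls the residue. For general $n$ we handle one prime at a time, again working in the fibers over a coarser necklace.

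In Section 4 we pass to arbitrary words by removing one letter at a time. We then deduce bijective proofs of \eqref{KWidentity} and of Stembridge's extension to arbitrary permutations \cite{St}.

\section{Generalities on sieves}

Let $G$ be a cyclic group of order $e$ acting on a finite set $X$. The frequency of an orbit $O$ is $f(O)=e/|O|$. For an integer $r$, we define:
\[ \cN_r(X,G)=\{O\in X/G \mid f(O) \text{ divides } r\}. \]
This set depends only on $r$ modulo $e$. Let $Y$ be a set with a statistic $s:Y\to\bZ$. By a {\em sieve} from $(X,G)$ to $(Y,s)$ we mean a family of bijections, one for each $r\in\bZ_e$:
\[ \Phi_r:\cN_r(X,G)\to\{y\in Y\mid s(y)\equiv r\bmod e\}. \]
Every sieve in this paper is given by an explicit rule, which is described in the proof of the corresponding statement. The set $X$ will always consist of words or subsets, and $x_O$ will denote the lexicographically least element of an orbit $O$.

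\begin{rmk}\label{Coordinates}
Consider the pairs $(O,u)$, where $O\in X/G$ and $u\in\bZ_{|O|}$. As $u$ varies, $f(O)u$ runs exactly once through the residues $r\in\bZ_e$ for which $O\in\cN_r(X,G)$. So a sieve gives a bijection from the set of these pairs onto $Y$:
\[ (O,u)\mapsto\Phi_{f(O)u}(O). \]
The image of $(O,u)$ has statistic $f(O)u$ modulo $e$.
\end{rmk}

The next lemma adds a statistic to the decomposition in \cite[Section 2]{D}. That decomposition is phrased in terms of stabilizers in \cite{DT}.

\begin{lem}\label{Factorization}
Let $\pi:Z\to X$ be a map of $G$-sets. Suppose we are given:

(1) a sieve $\Phi$ from $(X,G)$ to $(X',s)$;

(2) for each $O\in X/G$, a sieve $\Psi^O$ from $(\pi^{-1}(x_O),G_O)$ to $(Y,t)$, where $G_O$ is the stabilizer of $x_O$.

Then we obtain a sieve from $(Z,G)$ to $(X'\times Y,s+t)$.
\end{lem}

\begin{proof}
A $G$-orbit $\Omega$ in $Z$ is specified by its image $O=\pi(\Omega)$ together with the $G_O$-orbit $\Omega'=\Omega\cap\pi^{-1}(x_O)$. The stabilizer of a point of $\Omega'$ is contained in $G_O$, so $\Omega$ and $\Omega'$ have the same frequency. Since $|G_O|=f(O)$, putting $y=\Psi^O_r(\Omega')$ gives a bijection:
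\[ \cN_r(Z,G)\simeq\{(O,y)\mid t(y)\equiv r\bmod f(O)\}. \]
The condition on the right says that $O\in\cN_{r-t(y)}(X,G)$. For each fixed $y$, the map $\Phi_{r-t(y)}$ carries these orbits bijectively onto the elements $x'\in X'$ with $s(x')+t(y)\equiv r\bmod e$. So the required map is:
\[ \Omega\mapsto(\Phi_{r-t(y)}(O),\,y). \]
To invert it, we recover $O$ from $x'$ and then $\Omega'$ from $y$.
\end{proof}

\section{Binary necklaces}

We identify $\bZ_n$ with $\{0,\dots,n-1\}$. Let $\cB(n,k)$ be the set of $k$-element subsets of $\bZ_n$. The group $\bZ_n$ acts on it by translation, and the orbits are the binary necklaces with $k$ ones. We write $\Sigma S$ for the sum of the elements of $S$, and we define:
\[ \st(S)=\Sigma S-\binom{|S|}{2}. \]
Our goal is a sieve from $(\cB(n,k),\bZ_n)$ to $(\cB(n,k),\st)$. Note that the frequency of $S$ divides both $n$ and $k$. Translation by 1 adds $k$ to $\st(S)$ modulo $n$. If $k$ is prime to $n$, it is therefore enough to choose a suitable translate. In general, we will have to leave the orbit of $S$.

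We first assume that $n=pm$ is a power of the prime $p$. An {\em array} is a subset $A$ of $\bZ_m\times\bZ_p$. Its {\em columns} and {\em rows} are the sets:
\[ A_i=\{j\mid (i,j)\in A\}\subset\bZ_p,\qquad A^j=\{i\mid (i,j)\in A\}\subset\bZ_m. \]
We identify arrays with subsets of $\bZ_n$ by $(i,j)\mapsto i+jm$, where $0\le i<m$ and $0\le j<p$. The {\em moment} of $A$ is:
\[ \mu(A)=\sum_i\Sigma A_i=\sum_j j\,|A^j|\ \in\bZ_p. \]
With this notation we have:
\begin{equation}\label{Sums}
\Sigma A\equiv\sum_i i\,|A_i|+m\,\mu(A) \bmod n,\qquad
\Sigma A\equiv\sum_j\Sigma A^j\bmod m.
\end{equation}
The group $\bZ_m$ acts on arrays by translating all the rows at once. This action preserves the moment. It is not the same as translation in $\bZ_n$.

A subset $c\subset\bZ_p$ is {\em mixed} if $0<|c|<p$. In this case the $p$ translates of $c$ have distinct sums modulo $p$. We define the {\em center} of $c$ to be $\Sigma c/|c|\in\bZ_p$. Translating $c$ by 1 adds 1 to its center.

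An array is {\em flat} if it has no mixed column, i.e.\ if all its rows are equal. Every non-trivial subgroup of $\bZ_n$ contains $m$, so a subset of $\bZ_n$ is aperiodic if and only if it is not flat. Let $\cA$ be the set of arrays with $k$ elements and moment 1, and let $\cA^*\subset\cA$ consist of those which are not flat.

The following map is modeled on Lempel's difference map for cyclic sequences \cite{L}.

\begin{lem}\label{Derivative}
There is a bijection $\partial$ from the aperiodic necklaces in $\cB(n,k)$ to $\cA^*/\bZ_m$.
\end{lem}

\begin{proof}
Let $S$ be aperiodic. For every integer $i$, define:
\[ c_i=\{j\in\bZ_p\mid i+jm\in S\}. \]
Then $c_{i+m}=c_i-1$. Conversely, any sequence of subsets of $\bZ_p$ with this property comes from a unique subset of $\bZ_n$, namely $\{i\mid 0\in c_i\}$.

If $c_i$ is mixed, let $v_i$ be its center, and let $i^+$ be the least integer greater than $i$ for which $c_{i^+}$ is mixed. We define a new sequence $(A_i)$. If $c_i$ is not mixed, put $A_i=c_i$. If $c_i$ is mixed, let $A_i$ be the unique translate of $c_i$ such that:
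\begin{equation}\label{Difference}
\sum_{i\le l<i^+}\Sigma A_l\equiv v_i-v_{i^+}\bmod p.
\end{equation}
Since $v_{i+m}=v_i-1$, we have $A_{i+m}=A_i$. So the $A_i$ are the columns of a non-flat array $A$ with $k$ elements. Adding up \eqref{Difference} over one period gives $\mu(A)=v_i-v_{i+m}=1$. Hence $A\in\cA^*$.

Now take any $A\in\cA^*$, and extend its columns periodically. Choose $v_i$ arbitrarily for one mixed column. Then \eqref{Difference} determines all the other $v_i$, and $\mu(A)=1$ implies that $v_{i+m}=v_i-1$. Let $c_i$ be the translate of $A_i$ with center $v_i$ if $A_i$ is mixed, and let $c_i=A_i$ otherwise. Then $c_{i+m}=c_i-1$, so we have found a preimage $S$ of $A$. Every preimage arises in this way, and the $p$ initial choices give the $p$ translates of $S$ by multiples of $m$.

Finally, translating $S$ by 1 translates every row of $A$ by 1. Therefore $S\mapsto A$ induces a bijection from $\bZ_n$-orbits to $\bZ_m$-orbits.
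\end{proof}

Next we adjust the sum by rotating one row and one column. Rotating part of a set in order to change its sum is a familiar device (e.g.\ \cite{WW,AS1}). Fix $0\le t<n$. Let $\cA_t$ be the set of $A\in\cA$ with $\Sigma A\equiv t\bmod m$, and put $\cA_t^*=\cA_t\cap\cA^*$.

\begin{lem}\label{Rotations}
There are bijections:
\[ \beta:\cA/\bZ_m\to\cA_t,\qquad
\gamma:\cA_t^*\to\{S\in\cB(n,k)\mid S\text{ is not flat},\ \Sigma S\equiv t\bmod n\}. \]
\end{lem}

\begin{proof}
An array in $\cA$ satisfies $\sum_j j|A^j|\equiv1\bmod p$, so it has a row whose size is prime to $p$. Call the last such row the {\em pivot}. Translating rows changes neither the moment nor the choice of pivot. Since $m$ is a power of $p$, the $m$ translates of the pivot have distinct sums modulo $m$.

To define $\beta$, first translate all the rows together so that the pivot has sum $\lfloor t/2\rfloor$ modulo $m$. Then translate the pivot alone so that $\Sigma A\equiv t\bmod m$. By \eqref{Sums}, each step can be done in exactly one way. For the inverse, we translate the pivot alone until its sum is $\lfloor t/2\rfloor$ modulo $m$, and we take the orbit of the result.

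To define $\gamma$, consider the $p$ arrays obtained from a non-flat array by translating its first mixed column. They have the same mixed columns and the same sum modulo $m$. Their moments are distinct, so by \eqref{Sums} their sums modulo $n$ are distinct. If the common sum modulo $m$ is $t$, then exactly one of them has moment 1, and exactly one has sum $t$ modulo $n$. We let $\gamma$ send the former to the latter.
\end{proof}

\begin{prop}\label{PrimePower}
If $n$ is a power of a prime $p$, there is a sieve $\Phi$ from $(\cB(n,k),\bZ_n)$ to $(\cB(n,k),\st)$.
\end{prop}

\begin{proof}
If $k=0$ or $k=n$, there is a single subset. It has frequency $n$ and statistic 0, so the sieve is immediate. We assume that $0<k<n$ and use induction on $n$. Fix $r$, and choose $0\le t<n$ with $t\equiv r+\binom k2\bmod n$. The target of $\Phi_r$ consists of the subsets with sum $t$ modulo $n$.

A flat subset $S$ exists only if $k=pk'$. It consists of $p$ copies of a row $R\in\cB(m,k')$, and we have:
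\[ f(S)=p\,f(R),\qquad \mu(S)=k'\binom p2,\qquad \Sigma S=p\,\Sigma R+mk'\binom p2. \]
In particular, its moment is 0 unless $p=2$ and $k\equiv2\bmod4$. We distinguish three cases.

(i) Suppose that $p$ is odd or $k\not\equiv2\bmod4$. Then $\cA=\cA^*$, so $\gamma\beta\partial$ is a bijection from the aperiodic necklaces onto the non-flat part of the target. If $p$ does not divide $k$, we are done. Otherwise, for flat $S$ the identity $\binom{pk'}2=p\binom{k'}2+\binom p2(k')^2$ gives:
\[ \st(S)=p\,(\st(R)+\kappa),\qquad \kappa=\frac{(p-1)k'}{2}\,(m-k'). \]
Here $(p-1)k'/2$ is an integer, so $f(R)$ divides $\kappa$. If $p$ does not divide $r$, then flat subsets occur in neither the source nor the target. If $r=pr'$, then $f(S)$ divides $r$ if and only if $f(R)$ divides $r'-\kappa$. Moreover, $\st(S)\equiv r\bmod n$ if and only if $\st(R)\equiv r'-\kappa\bmod m$. So we complete the bijection by applying $\Phi_{r'-\kappa}$ to the necklace of $R$ and taking $p$ copies of the result.

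In the two remaining cases $p=2$ and $k'$ is odd. Then $m$ is even, because $0<k'<m$. Also, $\binom k2$ is odd. Every flat subset lies in $\cA$, has frequency 2, and satisfies:
\begin{equation}\label{FlatSum}
\Sigma S\equiv2\,\Sigma R+m\bmod n.
\end{equation}
The $\bZ_n$-orbit of a flat subset is the same as its $\bZ_m$-orbit as an array. Letting $\partial$ fix these orbits, we extend it to a bijection from all necklaces onto $\cA/\bZ_m$.

(ii) Suppose that $r$ is even. Then the source consists of all necklaces, and $t$ is odd. By \eqref{FlatSum}, neither $\cA_t$ nor the target contains a flat subset. So we take $\Phi_r=\gamma\beta\partial$.

(iii) Suppose that $r$ is odd. Then the source consists of the aperiodic necklaces, and $t$ is even. The flat arrays in $\cA_t$ are of two kinds:
\[ \Sigma R\equiv \frac t2\bmod m,\qquad\text{or}\qquad \Sigma R\equiv\frac{t+m}2\bmod m. \]
For a flat orbit, the first step of $\beta$ gives both rows the sum $t/2$, and the second step does nothing. So $\beta$ carries the flat orbits onto the arrays of the first kind. It follows that $\beta\partial$ maps the source bijectively onto the union of $\cA_t^*$ and the arrays of the second kind. By \eqref{FlatSum}, the latter are exactly the flat subsets in the target. We let $\gamma$ fix them, and again take $\Phi_r=\gamma\beta\partial$.
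\end{proof}

\begin{rmk}
For example, let $n=9$, $S=\{0,1,3\}$ and $r=0$, so that $t=3$. No translate of $S$ has sum 3 modulo 9. We have $c_0=\{0,1\}$, $c_1=\{0\}$ and $c_2=\emptyset$, with centers $v_0=2$, $v_1=0$ and $v_3=1$. The map $\partial$ produces the array with rows $\{0\}$, $\emptyset$, $\{0,1\}$. The pivot already has sum $\lfloor t/2\rfloor=1$, and $\beta$ moves it to $\{1,2\}$. This gives the subset $\{0,7,8\}$. Finally, $\gamma$ translates the first column and returns $\{6,7,8\}$.
\end{rmk}

Now let $n$ be arbitrary. To combine different primes, we need the construction for one prime to commute with the translations belonging to the others. We achieve this by labeling the beads of a shorter necklace with necklaces of prime power length.

\begin{lem}\label{OnePrime}
Let $n=qm$, where $q$ is a prime power and $m$ is prime to $q$. Let $G$ and $H$ be the subgroups of $\bZ_n$ of orders $q$ and $m$. There is a sieve $\Psi$ from $(\cB(n,k),G)$ to $(\cB(n,k),\st)$ such that each $\Psi_r$ commutes with $H$ and preserves the number of elements in each residue class modulo $m$.
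\end{lem}

\begin{proof}
Using $\bZ_n\simeq\bZ_q\times\bZ_m$, we write a subset $S$ as a family $(S_i)_{i\in\bZ_m}$ of subsets of $\bZ_q$. The group $G$ translates all the $S_i$ together, and $H$ rotates the indices. We have:
\[ \st(S)\equiv\sum_i\st(S_i)-\kappa\bmod q,\qquad\kappa=\sum_{i<j}|S_i|\,|S_j|. \]
The pairs $(O,v)$, where $O$ is a $q$-bead binary necklace and $v\in\bZ_{|O|}$, parametrize the subsets of $\bZ_q$ in two ways. The first is $x_O+v$. The second is $\Phi_{f(O)v}(O)$, by Proposition \ref{PrimePower} and Remark \ref{Coordinates}. Both subsets have the same size as $x_O$. We use the first parametrization in the source and the second in the target, and we define $\Psi_r$ separately for each family of labels $(O_i)_{i\in\bZ_m}$.

Fix such a family. Put $d_i=|O_i|$ and $f_i=q/d_i$, and let $d=\max d_i$ and $f=q/d$. Since $q$ is a prime power, $f$ divides every $f_i$. Hence it divides every $|S_i|$, and also $\kappa$. Let $V=\prod_i\bZ_{d_i}$. On the source side, we have the orbits of $V$ under adding a common constant to all coordinates. Each of them has frequency $f$. On the target side, we have the solutions $u\in V$ of:
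\begin{equation}\label{Linear}
\sum_i f_iu_i\equiv r+\kappa\bmod q.
\end{equation}
If $f$ does not divide $r$, then these labels contribute to neither side. So assume that it does.

Order the labels by decreasing $|O|$, breaking ties by the lexicographic order of $x_O$. Let $J$ be the set of $i\in\bZ_m$ for which the word $O_iO_{i+1}\cdots O_{i+m-1}$ is lexicographically least. Then $d_i=d$ for all $i\in J$. Moreover, $J$ is a coset of the stabilizer of this word in $\bZ_m$. Thus $|J|$ divides $m$, and so it is invertible modulo $d$.

It follows that each orbit in the source contains exactly one element of the set:
\[ V_0=\Big\{v\in V\ \Big|\ \sum_{i\in J}v_i=0\text{ in }\bZ_d\Big\}. \]
Given $v\in V_0$, add a constant $c\in\bZ_d$ to the coordinates in $J$ only. This adds $f|J|c$ to the left side of \eqref{Linear}, so exactly one value of $c$ produces a solution $u$. Conversely, any solution can be moved into $V_0$ by exactly one such addition. This defines the bijection $\Psi_r$.

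The labels are unchanged, so the sizes $|S_i|$ are preserved. Rotating the indices rotates $J$ and leaves $\kappa$ unchanged, so $\Psi_r$ commutes with $H$.
\end{proof}

\begin{prop}\label{Binary}
For all $n$ and $k$, there is a sieve from $(\cB(n,k),\bZ_n)$ to $(\cB(n,k),\st)$.
\end{prop}

\begin{proof}
Write $n=q_1\cdots q_h$, where $q_1<\dots<q_h$ are powers of distinct primes. Let $G_j$ and $H_j$ be the subgroups of $\bZ_n$ of orders $q_j$ and $q_{j+1}\cdots q_h$, so that $H_{j-1}=G_j\times H_j$. Fix $r$, and define:
\[ X_j=\{S\in\cB(n,k)\mid\st(S)\equiv r\bmod q_1\cdots q_j\}. \]
The elements of $H_j$ are multiples of $q_1\cdots q_j$, so $H_j$ acts on $X_j$.

Apply Lemma \ref{OnePrime} with $q=q_j$. The value of $\st(S)$ modulo $n/q_j$ depends only on the number of elements of $S$ in each residue class modulo $n/q_j$. Therefore $\Psi_r$ restricts to a bijection of $H_j$-sets:
\[ \cN_r(X_{j-1},G_j)\simeq X_j. \]
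Since $G_j$ and $H_j$ have coprime orders, the stabilizer of $S$ in $G_j\times H_j$ is the product of its stabilizers in the two factors. In particular, the stabilizer of $S$ in $H_j$ is also the stabilizer of the $G_j$-orbit of $S$. The order of the product divides $r$ if and only if the orders of both factors do. Passing to $H_j$-orbits, we get:
\[ \cN_r(X_{j-1},H_{j-1})\simeq\cN_r(X_j,H_j). \]
We compose these bijections for $j=1,\dots,h$. The first set is $\cN_r(\cB(n,k),\bZ_n)$, and the last is $X_h$.
\end{proof}

\begin{rmk}
If $n$ is odd, every frequency in $\cB(n,k)$ is an odd divisor of $k$, so it divides $\binom k2$. Taking $r=-\binom k2$, we obtain a bijection from the binary necklaces with $k$ ones to the zero-sum subsets of $\bZ_n$ with $k$ elements. This is a size-preserving solution of the problem in \cite[Exercise 1.105]{S1}.
\end{rmk}

\section{Proof of the theorem}

After a letter is removed from a necklace, the stabilizer acts freely on the remaining beads, but it need not be transitive. So we prove a slightly more general statement. If $D$ is a finite totally ordered set, let $W_\al(D)$ be the set of words of content $\al$ with positions indexed by $D$.

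\begin{prop}\label{Words}
Let $G=\langle g\rangle$ be a cyclic group of order $e$ acting freely on $D$. For every content $\al$ of size $|D|$, there is a sieve from $(W_\al(D),G)$ to $(W_\al,\inv)$.
\end{prop}

\begin{proof}
We use induction on $|D|$. The subgroup of order $f$ is always given the generator $g^{e/f}$. If $D$ is empty, the only word has frequency $e$ and no inversions, so the sieve is immediate. Otherwise there are two cases.

(i) Suppose that $|D|=e$. Identify $\bZ_e$ with $D$ by sending $i$ to the image of $\min D$ under $g^i$. Let $a$ be the least letter which occurs, let $k=\al_a$, and let $\al'$ be the content with $a$ removed. Recording the positions of $a$ gives a map of $G$-sets:
\[ \pi:W_\al(D)\to\cB(e,k). \]
The fiber over $S$ is $W_{\al'}(D\setminus S)$, and the stabilizer of $S$ acts freely on $D\setminus S$. By induction, each fiber has a sieve to $(W_{\al'},\inv)$. By Proposition \ref{Binary} and Lemma \ref{Factorization}, we get a sieve from $(W_\al(D),G)$ to:
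\[ (\cB(e,k)\times W_{\al'},\ \st+\inv). \]
Given a pair $(T,y)$ in this set, put $a$ in the positions $i+1$ for $i\in T$, and write $y$ in the remaining positions. This is a bijection onto $W_\al$. The resulting word has $\Sigma T-\binom k2$ inversions involving $a$, and hence $\st(T)+\inv(y)$ inversions in all.

(ii) Suppose that $|D|>e$. Let $D_1$ be the orbit of $\min D$. For each decomposition $\al=\al'+\al''$ with $\al'$ of size $e$, consider the projection:
\[ \pi:W_{\al'}(D_1)\times W_{\al''}(D\setminus D_1)\to W_{\al'}(D_1). \]
By induction, the base has a sieve to $(W_{\al'},\inv)$, and each fiber has a sieve to $(W_{\al''},\inv)$. The frequency of any orbit in the base divides every $\al'_a$, so it divides:
\[ \kappa=\sum_{a>b}\al'_a\al''_b. \]
Hence the sieve of each fiber is also a sieve to $(W_{\al''},\inv+\kappa)$. For $x\in W_{\al'}$ and $y\in W_{\al''}$, the concatenation satisfies:
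\[ \inv(xy)=\inv(x)+\inv(y)+\kappa. \]
So Lemma \ref{Factorization} gives a sieve to the set of words in $W_\al$ whose first $e$ letters have content $\al'$, with the statistic $\inv$. We finish by taking the disjoint union over all $\al'$.
\end{proof}

We will use two classical algorithms. Foata's transformation \cite{F} is a bijection $F:W_\al\to W_\al$ with $\inv(F(w))=\maj(w)$, and both $F$ and $F^{-1}$ take $O(n^2)$ steps. The Robinson--Schensted--Knuth (RSK) correspondence is a bijection from $W_\al$ to the pairs $(P,Q)$ of tableaux of the same shape, where $P$ is semistandard of content $\al$ and $Q$ is standard. The word and the tableau $Q$ have the same descents \cite[Sections 7.11 and 7.23]{S2}.

\begin{thm}\label{MainTheorem}
For every content $\al$ of size $n$ and every integer $r$, the map of Proposition \ref{Words} followed by $F^{-1}$ is a bijection:
\[ \Theta_r:\cN_r(\al)\to\{w\in W_\al\mid\maj(w)\equiv r\bmod n\}. \]
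The bijection and its inverse can be computed in time polynomial in $n$.
\end{thm}

\begin{proof}
The first statement is the case where $\bZ_n$ rotates $D=\{1,\dots,n\}$. For the second, we may assume that the letters are at most $n$. Case (i) of Proposition \ref{Words} makes one recursive call on a smaller set. Case (ii) makes one call on each of two complementary non-empty subsets. So there are $O(n)$ calls in all, and each uses Proposition \ref{Binary} at most once.

That proposition uses Lemma \ref{OnePrime} at most $\log_2n$ times, and the lemma uses Proposition \ref{PrimePower} at most $n$ times. Proposition \ref{PrimePower} makes at most one recursive call, with $n$ replaced by $n/p$. Every other operation rearranges a word, compares its rotations, or solves a linear congruence with modulus at most $n$. The inverse maps described in the proofs obey the same bounds.
\end{proof}

\begin{rmk}
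Ahlbach and Swanson state their problem in terms of the statistic $\flex$. If $w$ is the $j$th word of its necklace $[w]$ in lexicographic order, then $\flex(w)=j\,f([w])$. By Remark \ref{Coordinates}, the map $w\mapsto\Theta_{\flex(w)}([w])$ is a bijection of $W_\al$ which takes $\flex$ to $\maj$ modulo $n$.
\end{rmk}

Composing $\Theta_r$ with RSK, we obtain the bijective form of \eqref{KWidentity}:

\begin{cor}
There is an explicit bijection from $\cN_r(\al)$ to the pairs $(P,Q)$ of tableaux of a common shape $\lambda\vdash n$, where $P$ is semistandard of content $\al$ and $Q\in\SYT_r(\lambda)$. It can be computed in polynomial time in both directions.
\end{cor}

The same method applies to any permutation. Let $\sigma$ rotate consecutive intervals of positions of lengths $\nu_1,\dots,\nu_h$, and let $\ell$ be the order of $\sigma$. Cut a word $w$ into factors $w^{(1)},\dots,w^{(h)}$ of these lengths, and define:
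\[ \maj_\nu(w)=\sum_{j=1}^h\frac{\ell}{\nu_j}\maj(w^{(j)}). \]

\begin{cor}\label{AnyPermutation}
There is an explicit sieve from $(W_\al,\langle\sigma\rangle)$ to $(W_\al,\maj_\nu)$.
\end{cor}

\begin{proof}
We may fix the content of each factor. Let $G$ be any subgroup of $\langle\sigma\rangle$, of order $e$. On the $j$th interval, $G$ acts through a free action of its quotient of order:
\[ e'=\frac{e\nu_j}{\gcd(e\nu_j,\ell)}. \]
This is also the order of $c=\ell/\nu_j$ in $\bZ_e$. Let $O$ be an orbit of words on this interval. Its frequency in $G$ divides $r$ if and only if $r|O|\equiv0\bmod e$. Since $|O|$ divides $e'$, this holds if and only if $r\equiv c\rho\bmod e$ for some $\rho\in\bZ_{e'}$ with $\rho|O|\equiv0\bmod e'$. Such a $\rho$ is unique. So Proposition \ref{Words} with residue $\rho$, followed by $F^{-1}$, gives a sieve for $G$ on this factor with the statistic $c\cdot\maj$. Now apply Lemma \ref{Factorization} to the projection onto the first factor, and use induction on the number of factors, for all $G$ at once.
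\end{proof}

The statistic $\maj_\nu$ depends only on the descent set, so it is also defined for standard tableaux. Stembridge \cite{St} proved that the eigenvalues of $\sigma$ in the irreducible representation indexed by $\lambda$ are the numbers $e^{2\pi i\maj_\nu(Q)/\ell}$, where $Q$ runs over the standard tableaux of shape $\lambda$. Corollary \ref{AnyPermutation} followed by RSK is a bijective proof of the corresponding Schur function expansion.

\begin{rmk}
The number $|\SYT_r(\lambda)|$ depends only on $\lambda$ and $\gcd(r,n)$ \cite[Exercise 7.88]{S2}. Our theorem also gives a bijection for this. If $\gcd(r,n)=\gcd(r',n)$, then $\cN_r(\lambda)=\cN_{r'}(\lambda)$. Let $K(\mu)$ be the set of semistandard tableaux of shape $\mu$ and content $\lambda$. Then $\Theta_{r'}\Theta_r^{-1}$ and RSK give a bijection:
\[ \phi:\bigsqcup_\mu K(\mu)\times\SYT_r(\mu)\to\bigsqcup_\mu K(\mu)\times\SYT_{r'}(\mu). \]
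The set $K(\lambda)$ has one element, and every other shape which occurs strictly dominates $\lambda$. By downward induction on dominance, we have a bijection $\psi$ between the terms with $\mu\neq\lambda$. Starting from the term $\mu=\lambda$, apply $\phi$, and then apply $\phi\psi^{-1}$ until the shape is again $\lambda$. By the complementary bijection principle \cite{G}, this is a bijection $\SYT_r(\lambda)\simeq\SYT_{r'}(\lambda)$. We do not claim a polynomial bound for this iteration.
\end{rmk}

\end{document}
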